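# Poincaré's centre theorem in higher dimensions: polynomial counterexamples and symplectic rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poincaré proved that a nondegenerate analytic centre in the plane is linear up to a change of coordinates and of time. In higher dimensions this is known when the periods are bounded. We show that boundedness cannot be dropped, even for stable equilibria of polynomial vector fields. In contrast, we prove the centre theorem for stable Hamiltonian equilibria with no hypothesis on the periods. The same method proves the periodic orbit conjecture for symplectic vector fields on closed manifolds.

## 1. Introduction

Let $X$ be a smooth vector field on an open subset of $\mathbb R^{2n}$, with flow $\Phi_t$ and $X(0)=0$. The origin is a (nondegenerate) *multicentre* if $DX(0)$ is semisimple with nonzero imaginary eigenvalues and the orbit of every small $x\ne0$ is a circle. It is *linearizable* if $X$, multiplied by a smooth positive function, is smoothly conjugate to $DX(0)$ near $0$. We call it *stable* if
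$$|\Phi_t(x)|\le C|x|\qquad\text{for all } t\in\mathbb R \text{ and all small } x.$$
This is stronger than Lyapunov stability. It holds whenever $X$ has a first integral with a nondegenerate minimum at $0$.

### Previous results

For $n=1$ every multicentre is linearizable. This is Poincaré's theorem; see [V1] for the smooth case. For $n>1$, Urabe–Sibuya [US] and Brunella–Villarini [BV] proved that an analytic multicentre is linearizable *if its periods are bounded*. Villarini [V2] gave a $C^\infty$ counterexample in $\mathbb R^8$ with unbounded periods, a flat perturbation of a linear field. He asked whether there are analytic or Hamiltonian counterexamples.

The corresponding global question is the *periodic orbit conjecture*: if all orbits of a flow on a closed manifold are circles, then the periods are bounded. It holds in dimension three (Epstein [E]). It fails in higher dimensions (Sullivan and Thurston [S], Epstein–Vogt [EV]), and Thurston's counterexample preserves volume. It holds for geodesible flows (Wadsley [W]), under a homological condition (Edwards–Millett–Sullivan [EMS]), and for steady Euler flows (Cardona [C]). For Hamiltonian flows, Wadsley's theorem applies to an individual energy level of contact type.

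### New results

**Theorem A.** *For every $n\ge4$ there is a polynomial vector field $X$ on $\mathbb R^{2n}$ with the following properties.*

1. *$X(0)=0$, and $DX(0)$ generates a rotation with frequencies $(1,\dots,1)$ for even $n$ and $(1,1,2,\dots,2)$ for odd $n$.*
2. *Every orbit in $\mathbb R^{2n}\setminus\{0\}$ is a circle, and $|\Phi_t(x)|\le C|x|$ for all $x$ and $t$. For even $n$, any $C>1$ can be prescribed.*
3. *The minimal periods are unbounded on every sphere centred at $0$. No germ of homeomorphism at $0$ takes the orbits of $X$ to those of $DX(0)$.*

**Theorem B.** *A stable multicentre of a smooth Hamiltonian vector field has bounded periods near the equilibrium and is linearizable.*

The Hessian of the Hamiltonian may be indefinite. If it is definite, stability is automatic. Thus, for stable multicentres, Villarini's analytic question has answer yes and his Hamiltonian question has answer no.

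**Theorem C.** *Let $X$ be a smooth vector field preserving a symplectic form on a closed manifold. If all orbits are circles, then the periods are bounded, and a smooth positive multiple of $X$ generates a circle action.*

We also give two simpler examples in lower dimensions. The second shows that stability is what makes the problem local.

**Proposition D.** *(a) There is a stable non-linearizable $C^\infty$ multicentre in $\mathbb R^6$. (b) For every $n\ge2$ there is a polynomial multicentre in $\mathbb R^{2n}$ that is Lyapunov unstable, and hence not linearizable.*

We do not settle the stable analytic case for $n=2,3$, or the Hamiltonian case without stability. Unlike the example in [V2], the field in Theorem A is not constructed to preserve $|x|^2$ exactly. We do not know whether an analytic counterexample can do so.

## 2. Proof of Theorem A

We fill a dense open cone with four-manifolds carrying periodic flows of Thurston's type. Thurston uses a connection of constant curvature. We use curvature with separated variables, which can be realized algebraically. We then move the orbits radially so that every denominator divides a first integral. This lets us clear the denominators without changing the linear part.

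### 2.1. A closing lemma

The case of constant $g_1=g_2$ in the next lemma is Thurston's example [S].

**Lemma 1.** *Let $N$ be a principal circle bundle over the torus $\{(\theta_1,\theta_2)\}$, with infinitesimal generator $L$. For $j=1,2$, let $\eta_j$ be a nowhere zero one-form and $g_j$ a positive function on the $\theta_j$-circle. Suppose that a connection form $\vartheta$ satisfies*
$$d\vartheta=c\,(g_1+g_2)\,\eta_1\wedge\eta_2$$
*for a constant $c\neq0$. Let $V_1,V_2$ be the horizontal fields dual to $\eta_1,\eta_2$. On $N\times S^1$, with angle $\varphi$ on the last factor, put*
$$V=\cos\varphi\,V_1+\sin\varphi\,V_2,\qquad W=\partial_\varphi,\qquad P=g_1\cos^2\varphi+g_2\sin^2\varphi .$$
*Then, for each constant $s>0$, every orbit of*
$$X_s=L+\frac{sV+s^2W}{cP}$$
*is a circle along which $\varphi$ makes exactly one turn. Its minimal period is at least $2\pi|c|\,s^{-2}\min P$.*

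*Proof.* Consider $Y=cPX_s$. Pull the bundle back to the universal cover of the torus, with coordinates $t_j$ such that $dt_j=\eta_j$. In a trivialization, $\vartheta=d\chi+\gamma$, where $\chi$ is the fibre angle and $\gamma$ is a one-form on the plane. Along an orbit of $Y$,
$$\dot\varphi=s^2,\qquad t_1=t_1^0+s^{-1}\sin\varphi,\qquad t_2=t_2^0-s^{-1}\cos\varphi$$
for some constants $t_j^0$. So $(t_1,t_2,\varphi)$ returns after time $2\pi/s^2$. The form
$$\gamma_0=c\big[(t_1-t_1^0)\,g_2\,dt_2-(t_2-t_2^0)\,g_1\,dt_1\big]$$
satisfies $d\gamma_0=d\gamma$. Along the orbit, $\gamma_0(Y)=cP=\vartheta(Y)$. The total change of $\chi$ is therefore
$$\int\vartheta(Y)\,dt-\oint\gamma=\oint(\gamma_0-\gamma)=0.$$
Hence the orbit closes. Its period for $X_s$ is $|c|\int_0^{2\pi/s^2}P\,dt$. ∎

### 2.2. Coordinates

Write $x=(z,w)\in\mathbb H\times\mathbb R^{2n-4}$, where $\mathbb H$ denotes the quaternions. Let $L$ generate the circle action $(ze^{it},U_tw)$, where

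- $U_tw=we^{it}$ on $\mathbb H^{n/2-1}$ if $n$ is even;
- $U_tw=e^{2it}w$ on $\mathbb C^{n-2}$ if $n$ is odd.

We need a homogeneous polynomial real matrix $G(z)$, invertible for $z\ne0$, such that
$$G(ze^{it})U_t=G(z).\tag{1}$$
For even $n$, take $G(z)w=w\bar z$.

For odd $n$, the loop $U_t$, $0\le t\le 2\pi$, is a loop traversed twice, so it is null-homotopic in $SO(2n-4)$. The associated vector bundle over $S^2$ is therefore trivial. This gives a continuous invertible solution of (1) on $S^3$. Approximate it by a polynomial matrix and average over the circle to restore (1). The result is even in $z$, since $U_\pi=I$. Multiplying its homogeneous parts by powers of $|z|^2$ makes it homogeneous.

On $\{z\ne0\}$ we use the coordinates $z$ and
$$\xi=G(z)w=(p,q,a,b,e)\in\mathbb R^4\times\mathbb R^{2n-8}.$$
The coordinate $\xi$ is $L$-invariant. So is the Hopf map
$$\nu=(\nu_0,\nu_1,\nu_2)=zi\bar z/|z|^2\in S^2\subset\operatorname{Im}\mathbb H .$$
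Put
$$\Delta=p^2+q^2-\sqrt2\,pq\,\nu_0 .$$
This lies between $(1-2^{-1/2})(p^2+q^2)$ and $(1+2^{-1/2})(p^2+q^2)$. For $(p,q)\ne0$ and $j=1,2$, define
$$(\mu_1,\mu_2)=\frac{(p,q)}{\sqrt\Delta},\qquad \alpha_j=1-\mu_j^2,\qquad \beta_j=\sqrt2\,\mu_1\mu_2\nu_j,$$
$$I_j=\alpha_j^2+\beta_j^2,\qquad \varepsilon=I_1I_2 .$$
The definition of $\Delta$ gives
$$v:=(1-\alpha_1-\alpha_2,\ \beta_1,\ \beta_2)=\sqrt2\,\mu_1\mu_2\,\nu.\tag{2}$$
Since $|v|^2-2(1-\alpha_1)(1-\alpha_2)=I_1+I_2-1$ identically, it follows that
$$I_1+I_2=1 .$$

Let $\Omega$ be the dense open cone on which $z$, $(p,q)$, $(a,b)$ and $\varepsilon$ are all nonzero. There $pq\ne0$, because $p=0$ forces $I_2=0$ and $q=0$ forces $I_1=0$. Define angles on $\Omega$ by
$$\theta_j=\arg(\alpha_j+i\beta_j),\qquad \varphi=\arg(a+ib).$$
A *leaf* is a subset of $\Omega$ obtained by fixing
$$|z|,\quad p^2+q^2,\quad a^2+b^2,\quad e,\quad I_1,\quad \operatorname{sign}p,\quad \operatorname{sign}q .$$

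On a leaf, $(\theta_1,\theta_2)$ determines $\alpha_j,\beta_j,\mu_j$, then $(p,q)$, and then $\nu$ by (2). Every pair of angles occurs. Indeed, (2) defines a unit vector $\nu$, and setting $(p,q)=r(\mu_1,\mu_2)$ gives $\Delta=r^2$, so the formulas above return the given angles.

Each leaf is therefore a product $N\times S^1$, where $N$ is a principal circle bundle over the $(\theta_1,\theta_2)$-torus with generator $L$.

### 2.3. The curvature has separated variables

The Hopf connection $\vartheta_0=\langle zi,dz\rangle/|z|^2$ has curvature $\pm\frac12\nu^*(\text{area form})$. We compute this on a leaf, writing $\partial_j=\partial/\partial\theta_j$. Since $\partial_1v=(\beta_1,\alpha_1,0)$ and $\partial_2v=(\beta_2,0,\alpha_2)$,
$$\det(v,\partial_1v,\partial_2v)=\alpha_1\alpha_2-I_2\alpha_1-I_1\alpha_2=-(I_2\alpha_1\mu_2^2+I_1\alpha_2\mu_1^2).$$
Set $\sigma_j=d\theta_j/\mu_j$, a form on the $\theta_j$-circle. Dividing the determinant by $(\sqrt2\mu_1\mu_2)^3$ gives
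$$d\vartheta_0=2\kappa\Big(\frac{I_2\alpha_1}{\mu_1^2}+\frac{I_1\alpha_2}{\mu_2^2}\Big)\sigma_1\wedge\sigma_2,\tag{3}$$
where $\kappa$ is a constant with $|\kappa|=1/(8\sqrt2)$. Define
$$u_j=\frac{\mu_j^2}{1+\cos^2\theta_j}=\frac{I_j\mu_j^2}{I_j+\alpha_j^2},\qquad \eta_j=\frac{\sigma_j}{u_j}.$$
From $\partial_j\beta_j=\alpha_j$ and $\partial_j\mu_j=\beta_j/(2\mu_j)$ we obtain
$$d\Big(\frac{\beta_j}{\mu_j}\Big)=\frac{2\alpha_j-\alpha_j^2-I_j}{2\mu_j^2}\,\sigma_j=\frac{\alpha_j}{\mu_j^2}\,\sigma_j-\frac{I_j}{2}\,\eta_j .\tag{4}$$
By (3) and (4), the connection
$$\vartheta=\vartheta_0-2\kappa\,\frac{I_2\beta_1\,d\theta_2-I_1\beta_2\,d\theta_1}{\mu_1\mu_2}\tag{5}$$
has curvature
$$d\vartheta=\kappa\varepsilon(\eta_1\wedge\sigma_2+\sigma_1\wedge\eta_2)=\kappa\varepsilon(u_1+u_2)\,\eta_1\wedge\eta_2 .$$
Finally put
$$g_1=u_1+\frac{I_1-I_2}{8},\qquad g_2=u_2+\frac{I_2-I_1}{8},$$
so that $g_1+g_2=u_1+u_2$. We have $2\ge u_1\ge(1-\sqrt{I_1})/2\ge I_2/4$, and similarly $2\ge u_2\ge I_1/4$. Hence, uniformly over all leaves,
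$$\tfrac18\le g_j\le3.\tag{6}$$

Lemma 1 now applies on every leaf, with $c=\kappa\varepsilon$. It defines fields $V,W$ and a function $P$ on $\Omega$. Positive dilations of $\mathbb R^{2n}$ permute the leaves and preserve $L,V,W,P,\varepsilon$ and $\varphi$.

### 2.4. The denominators

Call $f:\Omega\to(0,\infty)$ *balanced* if it is homogeneous and $L$-invariant, and there is a constant $K$ such that $f(x)\le Kf(y)$ whenever $x,y$ lie on a common leaf. Products of balanced functions are balanced.

Let $\mathcal R$ be the ring of quotients of a polynomial by a balanced polynomial. It is closed under partial differentiation. Every balanced element of $\mathcal R$ is a unit, because its numerator is balanced.

**Lemma 2.** *The functions $\varepsilon$ and $P$ are units of $\mathcal R$. The fields $\sqrt\Delta\,V_1$, $\sqrt\Delta\,V_2$ and $W$ have coefficients in $\mathcal R$.*

*Proof.* The polynomials $|z|^2$, $p^2+q^2$ and $(\det G)^2$ are balanced. So $\nu$ and $G^{-1}$ have entries in $\mathcal R$. To show that a field has coefficients in $\mathcal R$, it therefore suffices to check its $(z,\xi)$-components. This settles $W=a\partial_b-b\partial_a$.

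The function $\Delta\in\mathcal R$ is balanced, so $\alpha_j,\beta_j,I_j\in\mathcal R$. The functions $I_j$ and $I_j+\alpha_j^2$ are balanced, since $I_j$ is constant on leaves and $\alpha_j^2\le I_j$. Thus $\varepsilon$ is a unit and $u_j,g_j\in\mathcal R$. Then $P=(g_1a^2+g_2b^2)/(a^2+b^2)$ lies in $\mathcal R$. It is balanced by (6), so it is a unit.

Both $\alpha_2=p(p-\sqrt2q\nu_0)/\Delta$ and $\beta_2$ lie in $p\mathcal R$. Hence $p$ divides the unit $I_2$ and is itself a unit. Likewise $q$ is a unit. So are $\mu_1^2$, $\mu_2^2$, $\mu_1\mu_2$ and $\mu_1^2+\mu_2^2$.

Let $T_j$ be the $\vartheta_0$-horizontal lift of $\partial_j$ to the factor $N$ of each leaf. It annihilates $a,b,e$ and sends $\alpha_i,\beta_i$ into $\mathcal R$. Also
$$T_j\mu_i/\mu_i=-T_j\alpha_i/(2\mu_i^2)\in\mathcal R .$$
On a leaf, $(p,q)$ is a constant multiple of $(\mu_1,\mu_2)/\sqrt{\mu_1^2+\mu_2^2}$. Logarithmic differentiation gives $T_jp,T_jq\in\mathcal R$. By (2), $T_j\nu$ has entries in $\mathcal R$. The horizontal lift for the Hopf connection is
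$$T_jz=\tfrac12(\nu\times T_j\nu)\,z,$$
where the cross product is read as an imaginary quaternion. So $T_j$ has coefficients in $\mathcal R$.

Finally, $V_j=\mu_ju_j\,(T_j-\vartheta(T_j)L)$, and $\vartheta(T_j)\in\mathcal R$ by (5). Since $\sqrt\Delta\,\mu_j$ is $p$ or $q$, the lemma follows. ∎

### 2.5. The polynomial field

The functions
$$R=|z|^4\Delta\,(a^2+b^2),\qquad D_0=R\,(|z|^2\Delta)^4\,\varepsilon$$
are balanced polynomials. The zero set of $D_0$ is the complement of $\Omega$. By Lemma 2, the fields
$$Z_1=\frac{\sqrt R\,V}{\kappa\varepsilon P},\qquad Z_2=\frac{W}{\kappa\varepsilon P}$$
have coefficients in $\mathcal R$. Choose a balanced polynomial $D$, divisible by $D_0$, such that $DZ_1$ and $DZ_2$ are polynomial. Put
$$s=\sqrt R\,D^3,$$
and let $k>0$ be its degree of homogeneity.

Let $E$ be the Euler field. For a field $Z$ on $\Omega$, let
$$Z^\sharp=Z-\frac{Z(\log s)}{k}\,E$$
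be its radial projection onto the tangent spaces of the level sets of $s$. Define
$$X=L+\frac{sV^\sharp+s^2W^\sharp}{\kappa\varepsilon P}=L+D^3Z_1^\sharp+RD^6Z_2^\sharp.\tag{7}$$

**The field is polynomial.** Since $R$ divides $D$, the form $D\,d\log s$ is polynomial. So each $D^2Z_j^\sharp$ is polynomial, and $X-L$ is a polynomial field divisible by $D$. In particular $X=L$ outside $\Omega$, and the linear part of $X$ at $0$ is $L$.

**All orbits close.** Outside $\Omega$ the orbits are those of $L$. For $x\in\Omega$ put $s_0=s(x)$. Let $y(t)$ be the orbit through $x$ of the field $X_{s_0}$ of Lemma 1 on the leaf of $x$, and set
$$x(t)=\rho(t)\,y(t),\qquad \rho(t)=\big(s_0/s(y(t))\big)^{1/k}.\tag{8}$$
Then $s(x(t))=s_0$. By dilation invariance, $\dot x(t)$ differs from $X_{s_0}(x(t))$ by a radial vector. Therefore $\dot x(t)=X_{s_0}^\sharp(x(t))=X(x(t))$.

So the $X$-orbit of $x$ is a circle along which $\varphi$ makes one turn. By Lemma 1 and (6), its minimal period is at least
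$$\frac{\pi|\kappa|}{4}\cdot\frac{\varepsilon(x)}{s(x)^2}.$$
The function $s^2/\varepsilon$ is a polynomial vanishing outside $\Omega$. Hence the periods are unbounded on every sphere centred at $0$.

**Stability.** Since $s$ is balanced, $K^{-1/k}\le\rho\le K^{1/k}$ for a constant $K$. On a leaf, $|z|$ and $|\xi|$ are constant, and $|\xi|$ is comparable to $|z|^{\deg G}|w|$. Thus $|y(t)|\le C_0|x|$, and (8) gives stability.

For even $n$ we have $|\xi|=|z||w|$, so $|x|$ is constant on leaves and $C_0=1$. Replacing $D$ by $|x|^{2m}D$ leaves $K$ unchanged and makes $k$ arbitrarily large. So any $C>1$ can be achieved.

**There is no topological equivalence.** Take $x_\infty$ arbitrarily near $0$ with $z\ne0$, $(a,b)\ne0$ and $p=q=0$. Choose $x_m\in\Omega$ converging to $x_\infty$. Let $x_m'$ be the point on the orbit of $x_m$ with $\varphi(x_m')=\varphi(x_m)+\pi$.

By (8), a subsequence of $x_m'$ converges to a point $x'$ with $|x'|\le C|x_\infty|$, $z\neq0$, $(a,b)\ne0$ and $\varphi(x')=\varphi(x_\infty)+\pi$. But the orbit of $x_\infty$ is an $L$-orbit, on which $\varphi$ is constant. So the orbit relation of $X$ is not closed in any neighbourhood of $0$, whereas that of the circle action generated by $L$ is closed. This proves Theorem A. ∎

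## 3. Proof of Proposition D

**(a)** Let $L$ generate the Hopf action on $\mathbb C^3\setminus\{0\}$, with quotient $\mathbb{CP}^2\times(0,\infty)$. Adding a small handle to a conic gives an embedded torus of degree two in $\mathbb{CP}^2\times\{1\}$. Its normal bundle in the quotient is oriented of rank three. It has $w_2=0$, because the self-intersection number in $\mathbb{CP}^2$ is $4$. So this bundle is trivial, and a tubular neighbourhood contains a copy of $T^2\times S^1\times\mathbb D^2$.

The preimage of this set is $N\times S^1\times\mathbb D^2$, where $N\to T^2$ has nonzero degree. We may assume that it lies in the shell $\frac12<|x|<2$. Give $N$ a connection of constant curvature, and let $s\ge0$ be a nonzero smooth function with compact support in the open disc $\mathbb D^2$.

For $\delta>0$, extend the field $X_{\delta s}$ of Lemma 1 by $L$. This field is smooth, its orbits in $\mathbb C^3\setminus\{0\}$ are circles with unbounded periods, and it tends to $L$ in $C^\infty$ as $\delta\to0$. Insert copies rescaled by $4^{-m}$ into the corresponding disjoint shells, with $\delta=\delta_m\to0$ sufficiently fast. The resulting field is smooth at $0$ and stable, and its periods are unbounded in every neighbourhood of $0$.

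**(b)** We use the reversal of rotation that underlies [EV]. On $\mathbb C^n$ put
$$c_j=\frac{1-|z_j|^2}{1+|z_j|^2}\quad(j=1,2),\qquad \psi=(1-c_1^2)(1-c_2^2),\qquad g=c_1+c_2-c_1c_2,$$
and consider
$$\dot z=ig\,z+\psi\cdot(-c_2z_1,\ c_1z_2,\ 0,\dots,0).$$
The linear part is $\dot z=iz$, and the field equals its linear part wherever $\psi=0$. We have
$$\dot c_1=\psi(1-c_1^2)c_2,\qquad \dot c_2=-\psi(1-c_2^2)c_1 .$$
So $\psi$ is a first integral, and for $0<\psi<1$ the point $(c_1,c_2)$ runs around a closed level curve of $\psi$.

The functions $\psi c_1$, $\psi c_2$ and $\psi c_1c_2$ are the time derivatives of $-\operatorname{artanh}c_2$, $\operatorname{artanh}c_1$ and $-\frac12\log(1-c_1^2)$. Hence $\oint g\,dt=0$, and the orbit in $\mathbb C^n$ closes. Every such orbit meets $\{|z_1|=1\}$, so the origin is unstable. Multiplying the field by $(1+|z_1|^2)^3(1+|z_2|^2)^3$ makes it polynomial. ∎

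## 4. Symplectic rigidity

### 4.1. Flows whose orbits are circles

Suppose that all orbits of a smooth field $X$ on a manifold $M$ are circles. We recall some standard facts; compare [E, EMS].

The minimal period $\operatorname{per}$ is lower semicontinuous. By Baire's theorem, its restriction to any nonempty closed set has a dense set of continuity points. In particular the invariant open set $\mathcal G$ on which $\operatorname{per}$ is locally bounded is dense.

On a small transversal $\Sigma$ through a point $x$, let $f$ be the first return map and $\tau$ the return time. Given $K$, if $y\in\Sigma$ is close enough to $x$, every period of $y$ not exceeding $K$ has the form
$$\tau_m(y)=\tau(y)+\dots+\tau(f^{m-1}y),\qquad f^my=y .$$
If $x\in\mathcal G$, the germ $f$ thus has finite order $m$. It is linearizable by Bochner's theorem, so $\operatorname{per}=\tau_m$ on a dense open set near $x$.

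Consequently there is a unique smooth function $T$ on $\mathcal G$, the *generic period*, that equals $\operatorname{per}$ on a dense open set. It is constant along orbits and satisfies $\Phi_{T(x)}(x)=x$.

The next lemma is a discrete form of Yorke's bound on periods [Y].

**Lemma 3.** *Let $y_0,\dots,y_m=y_0$ be an orbit of a map $f$ in Euclidean space. If $f-\mathrm{id}$ has Lipschitz constant $\ell<1/m$ on this orbit, then $f(y_0)=y_0$.*

*Proof.* Put $d_i=y_{i+1}-y_i$ and $\delta=\max|d_i|$. Then $|d_i-d_j|\le\ell m\delta$ and $\sum d_j=0$. So $\delta\le\ell m\delta$, which forces $\delta=0$. ∎

The following argument is modelled on Montgomery's [M].

**Lemma 4.** *If $M$ is connected and orientable and $T$ is locally constant on $\mathcal G$, then $\mathcal G=M$. In particular all orbits have a common period.*

*Proof.* Suppose that $\mathcal B=M\setminus\mathcal G$ is nonempty. Take a continuity point $x_0$ of $\operatorname{per}|_{\mathcal B}$ and a transversal $\Sigma$ through it. Near $x_0$ we have $f=\mathrm{id}$ and $\operatorname{per}=\tau$ on $\mathcal B\cap\Sigma$.

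Let $y\in\Sigma\setminus\mathcal B$ be near $x_0$, and let $b$ be a nearest point of $\mathcal B\cap\Sigma$ to $y$. On the open ball $O$ with centre $y$ and radius $|y-b|$, the function $T$ is a constant $T_0$. By continuity $T_0=m\tau(b)$ for an integer $m$, and $f^m=\mathrm{id}$ on $O$ near $b$. Hence $Df(b)^m=I$.

Suppose that $Df(b)\ne I$. Since $Df(b)$ preserves orientation and has finite order, $Df(b)-I$ has rank at least two. Near $b$, the fixed points of $f$, and hence $\mathcal B\cap\Sigma$, then lie in a submanifold of codimension two. The complement of this submanifold is connected and dense, and $T$ is constant on it. That constant is a period of all points near $b$, which contradicts $b\in\mathcal B$.

So $Df(b)=I$. By Lemma 3, $f=\mathrm{id}$ on $O$ near $b$, and therefore $T_0=\tau(b)$. Thus $\operatorname{per}(y)\le\tau(b)$. The periods are then bounded near $x_0$, a contradiction. ∎

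### 4.2. An integrable period is bounded

From now on $X$ preserves a symplectic form $\omega$. Differentiating $\Phi_{T(x)}(x)=x$ shows that $v\mapsto v-dT(v)X$ is a symplectic linear map. This gives the classical period–energy relation [G]:
$$dT\wedge i_X\omega=0\quad\text{on }\mathcal G.\tag{9}$$

**Lemma 5.** *Let $S$ be a leaf of the foliation $\ker i_X\omega$. If $\mathcal G\cap S$ is dense in the manifold $S$, then the orbits in $S$ have a common period.*

*Proof.* Let $T_S$ be the generic period of the restricted flow. On $\mathcal G\cap S$ the ratio $T/T_S$ is continuous and integer valued. By (9), $dT_S=0$ there. By density, $dT_S=0$ wherever $T_S$ is defined. Since $S$ is connected and orientable, Lemma 4 applies. ∎

Now suppose that $i_X\omega=-dH$, where $H$ is a submersion with connected levels onto an open interval $\Lambda$. Let $F_K$ be the set of $h\in\Lambda$ for which $H^{-1}(h)$ has a common period in $[1,K]$. It is closed, because $H$ is a submersion. Put
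$$\Lambda_0=\bigcup_{K\in\mathbb N}\operatorname{int}F_K .$$
By the Kuratowski–Ulam theorem, $\mathcal G$ meets a residual set of levels densely. Lemma 5 and Baire's theorem then show that $\Lambda_0$ is open and dense. We have $H^{-1}(\Lambda_0)\subset\mathcal G$, and by (9) the generic period there is a smooth function $T(h)$ of the energy.

**Proposition 6.** *If $T$ is integrable on every component of $\Lambda_0$, then $\Lambda_0=\Lambda$.*

*Proof.* Otherwise, take a continuity point $x_0$ of the restriction of $\operatorname{per}$ to $H^{-1}(\Lambda\setminus\Lambda_0)$. Choose a small transversal $B\times\Lambda'$ through $x_0$, with coordinates $(y,h)$. Here $h=H$, $B$ is a ball centred at $y=0$, and $\Lambda'$ is an open interval. Write $f(y,h)=(f_h(y),h)$. After shrinking, $0<\tau_-\le\tau\le\tau_+$ and
$$f_h=\mathrm{id}\qquad\text{for all } h\in\Lambda'\setminus\Lambda_0 .$$

Let $\Lambda''$ be any component of $\Lambda'\cap\Lambda_0$. It has an endpoint $h_1\in\Lambda'\setminus\Lambda_0$, so
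$$\|f_h-\mathrm{id}\|_{C^1(B)}\le C|h-h_1| .$$
Since $T$ is integrable, we can choose $h\in\Lambda''$ with $|h-h_1|\,T(h)$ as small as we like.

For $y\in\frac12B$, the first $T(h)/\tau_-$ iterates of $y$ then stay in $B$. As $T(h)$ is a period, $f_h^my=y$ for some $1\le m\le T(h)/\tau_-$. Lemma 3 gives $f_hy=y$. The same holds for nearby values of $h$. Hence $T=\tau$ on a nonempty open subset of $B\times\Lambda''$.

The set $\{T=\tau\}$ is closed in $B\times\Lambda''$. It is also open, because $\tau$ is the only return time close to $\tau$. So $T\le\tau_+$ on $\Lambda''$.

This bound is independent of $\Lambda''$. Thus a single closed set $F_K$ contains $\Lambda'\cap\Lambda_0$, and hence contains $\Lambda'$. So $H(x_0)\in\Lambda_0$, a contradiction. ∎

### 4.3. Proof of Theorem C

We may assume that $M$ is connected. The form $i_X\omega$ is closed and nowhere zero. Its integrals over loops form a subgroup of $\mathbb R$ that is either dense or infinite cyclic.

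*Dense case.* Every leaf of $\ker i_X\omega$ is dense in $M$. Choose a field $Y$ with $\omega(X,Y)=1$. Its flow permutes the leaves and, for any leaf $S$, defines a local diffeomorphism $S\times\mathbb R\to M$. By the Kuratowski–Ulam theorem, some leaf satisfies the hypothesis of Lemma 5. By density, its common period is a period of every point of $M$.

*Cyclic case.* The leaves are the connected fibres of a fibration of $M$ over a circle. Over each open arc $\Lambda$ we are in the setting of §4.2, with $H$ proper.

Let $\Lambda_1$ be a component of $\Lambda_0$, and let $J$ be a primitive of $T$ on $\Lambda_1$. On $H^{-1}(\Lambda_1)$ the field $TX$ generates a circle action. Its moment map $J\circ H$ is a proper submersion onto the interval $J(\Lambda_1)$.

The Duistermaat–Heckman theorem [DH] says that the push-forward of Liouville measure by a proper moment map has polynomial density on each interval of regular values. Here this polynomial is nonzero, and its integral over $J(\Lambda_1)$ is finite because $M$ has finite volume. So $J(\Lambda_1)$ is bounded, which means that $T$ is integrable on $\Lambda_1$. Proposition 6 gives $\Lambda_0=\Lambda$.

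In both cases $\mathcal G=M$. Thus $T$ is smooth and bounded on $M$, and $TX$ generates a circle action. ∎

### 4.4. Proof of Theorem B

Work in Darboux coordinates, with $i_X\omega=-dH$ and $H(0)=0$. The Hessian of $H$ is nondegenerate. Its positive and negative indices are even, because $A=DX(0)$ is semisimple with nonzero imaginary eigenvalues.

In a small punctured ball of a Morse chart, the levels of $H$ are therefore connected. Let $M$ be the union of the orbits meeting this punctured ball. The levels of $H|_M$ are still connected, so §4.2 applies with $\Lambda=H(M)$.

**The periods are bounded.** Let $\lambda=\frac12i_E\omega$, where $E$ is the Euler field. Then $d\lambda=\omega$ and
$$\lambda(X)=\tfrac12\,dH(E)=H+O(|x|^3).$$
On $\mathcal G$ define the action $\mathcal A=\int_0^T\lambda(X)\circ\Phi_t\,dt$. The first variation formula gives $d\mathcal A=T\,dH$. So over $\Lambda_0$ the action is a function of $h$, with $\mathcal A'=T$.

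Each level $h\ne0$ contains a point with $|x|=O(|h|^{1/2})$. By stability, the whole orbit of this point satisfies the same estimate. Computing the action on that orbit gives
$$\mathcal A(h)=h\,T(h)\big(1+O(|h|^{1/2})\big).\tag{10}$$
If the ball is small enough, the last factor lies in $[\frac12,2]$, and
$$\frac{d}{dh}\log\frac{\mathcal A(h)}{h}=\frac{T}{\mathcal A}-\frac1h=O(|h|^{-1/2}).$$
The right side is integrable. So $\mathcal A/h$, and by (10) also $T$, is bounded on each component of $\Lambda_0\setminus\{0\}$. Proposition 6 gives $\Lambda_0=\Lambda$. There are then at most two such components, so $T$ is smooth and bounded on $M$.

**The function $T$ extends smoothly to $0$.** Write $x=ru$ with $|u|=1$. The map
$$F(t,r,u)=r^{-1}\big(\Phi_t(ru)-ru\big)$$
is smooth up to $r=0$, where it equals $e^{tA}u-u$. The limit values of $T$ at $0$ form a connected set. They lie in the discrete set of $t$ for which $e^{tA}$ has eigenvalue $1$. Hence $T$ has a limit $T_0$, and $e^{T_0A}=I$.

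At $(T_0,0,u)$, the $t$-derivative of $\langle F,Au\rangle$ is $|Au|^2>0$. By the implicit function theorem, $T(ru)$ is smooth in $(r,u)$ up to $r=0$. Uniqueness in that theorem also shows that $T_0\neq0$, since $t\equiv0$ solves $F=0$ while $T>0$.

We next show by induction that the terms of the Taylor expansion of $T$ in $r$ are polynomials in $x$. Suppose that
$$T(x)=Q(x)+r^mc(u)+O(r^{m+1}),$$
where $Q$ is a polynomial and $m\ge1$. Then
$$\Phi_{Q(x)}(x)-x=\Phi_{Q(x)-T(x)}(x)-x=-r^mc(u)\,Ax+O(r^{m+2}).$$
The left side is smooth in $x$, so $r^mc(u)\,Ax$ is a polynomial map. The components of $Ax$ include two independent linear forms. By unique factorization, $r^mc(u)$ is a polynomial, which completes the induction.

By Borel's lemma there is a smooth function $\widetilde T(x)$ with the same expansion. The difference $T-\widetilde T$ is smooth in $(r,u)$ and flat at $r=0$, so it is smooth in $x$.

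Thus $TX$ generates a smooth circle action on a neighbourhood of its fixed point $0$. By Bochner's theorem this action is linear in suitable coordinates. Therefore $(T/T_0)X$ is smoothly conjugate to $A$. ∎
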